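# Topological junctions without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gontier and Tauber proved that a junction of two gapped one-dimensional operators with different indices has zero modes. We remove the gap in all five nontrivial symmetry classes. For differential operators we compute the exact number of protected zero modes with no spectral hypothesis. For lattice operators of arbitrary range we prove a junction index theorem, and completeness of the index, under a condition on the bulk Green function at zero energy. For ergodic chains this condition follows from a mobility gap, or from a pseudogap of any order γ > 1, which is optimal.

## 1. Introduction and results

### 1.1 Previous results and what is new

Gontier and Tauber [GT] attach an index to a symmetric ordinary differential operator $H$ with $0\notin\sigma(H)$. Let $H^\sharp$ be a junction of two such operators $H^L,H^R$. Their junction theorem gives $\dim\ker H^\sharp\ge|\operatorname{Ind}H^R-\operatorname{Ind}H^L|$ in classes AIII, BDI and CII. In classes D and DIII it gives $\dim\ker H^\sharp\ge1$ when the indices differ.

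For gapped lattice systems, such inequalities follow from known index identities [PS, C+, AMZ]. Chung and Shapiro [CS1, CS2] proved that the index classifies gapped systems up to homotopy, leaving the mobility-gap case open.

Without a gap, the strongest results I know are the following.

* Graf and Shapiro [GS] prove the bulk-edge correspondence for nearest-neighbour chains of class AIII. They assume localization of the Fermi projections of the bulk and of its half-line restrictions. They also express the index through Lyapunov exponents when none vanishes.
* Schulz-Baldes and Stoiber [SS] prove it for ergodic chiral lattice operators in any dimension. They assume a mobility gap, or a pseudogap: the density of states of $[-\varepsilon,\varepsilon]$ is $O(\varepsilon^\gamma)$ with $\gamma>3/2$.
* Verresen, Jones and Pollmann [VJP] count edge modes of translation-invariant critical BDI chains.

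These results concern integer invariants. In the physics literature, the $\mathbb Z_2$ invariants of localized wires are treated by transfer and scattering matrices [MDH, FHAB].

The new results are as follows.

1. In the setting of [GT], we give the exact number of protected modes for arbitrary leads, including critical ones (Theorem 1, Corollary 2).
2. We prove a gapless junction theorem and a homotopy classification in all five classes, without ergodicity or finite range (Theorem 3).
3. In dimension one, we lower the pseudogap threshold from $3/2$ to $1$, in all five classes (Theorem 4). The exponents in our hypotheses are optimal (Proposition 5).
4. The Cartan spaces, which classify Lagrangian planes in [GT], give the homotopy type of a space of possibly gapless Dirac operators (Theorem 6).

I make no claim in higher dimensions. The deterministic hypothesis of [GS] is of a different type from ours, and I do not claim that it implies ours.

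### 1.2 Symmetries

The operators $T,C$ are antiunitary with square $\pm1$, and $S$ is unitary with $S^2=1$. If both $T$ and $C$ are present, then $S=TC$. A *Hamiltonian* is a self-adjoint operator that commutes with $T$ and anticommutes with $C$ and $S$, whenever these are present.

Except in Theorem 6, we work in one of the following classes.

* The *integer classes* AIII ($S$ only), BDI ($T^2=C^2=1$) and CII ($T^2=C^2=-1$). Here $T$ commutes with $S$.
* Class D ($C$ only, $C^2=1$).
* Class DIII ($T^2=-1$, $C^2=1$). Here $T$ and $C$ anticommute with $S$.

A subspace is *symmetric* if the symmetries preserve it. Following [C+], for a finite-dimensional symmetric space $Z$ put
$$\operatorname{si}Z=\begin{cases}\operatorname{tr}(S|_Z)&\text{integer classes},\\ \dim Z \bmod 2&\text{D},\\ \dim Z\bmod 4&\text{DIII}.\end{cases}$$
In D and DIII, $|\operatorname{si}Z|$ denotes the representative in $\{0,1\}$ and $\{0,2\}$ respectively. Thus $\dim Z\ge|\operatorname{si}Z|$. Put $\kappa=2$ in DIII and $\kappa=1$ otherwise.

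### 1.3 Differential operators

We use the framework of [GT]. Let $\mathcal L=\sum_{k\le p}a_k(t)\partial_t^k$ act on $\mathbb C^m$-valued functions, with $a_k$ and $a_p^{-1}$ locally bounded. The symmetries act on $\mathbb C^m$. We assume that $\mathcal L$, on its maximal domain in $L^2(\mathbb R)$, is a Hamiltonian $H$.

Let $\operatorname{Tr}\psi=(\psi(0),\dots,\psi^{(p-1)}(0))\in\mathcal V=\mathbb C^{mp}$. We assume Green's formula
$$\pm\int_{\mathbb R_\pm}\big(\langle\phi,\mathcal L\psi\rangle-\langle\mathcal L\phi,\psi\rangle\big)=\omega(\operatorname{Tr}\phi,\operatorname{Tr}\psi)$$
whenever $\phi,\psi,\mathcal L\phi,\mathcal L\psi\in L^2(\mathbb R_\pm)$, where $\omega$ is a nondegenerate skew-Hermitian form. It follows that
$$\omega(Tx,Ty)=-\omega(y,x),\quad \omega(Cx,Cy)=\omega(y,x),\quad \omega(Sx,Sy)=-\omega(x,y).\tag{1}$$
Let $\ell^\pm\subset\mathcal V$ consist of the traces of solutions of $\mathcal L\psi=0$ in $L^2(\mathbb R_\pm)$. These subspaces are symmetric and isotropic.

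We assume that $\mathcal V$ contains a symmetric Lagrangian, since otherwise there is no index, and write $\dim\mathcal V=2N$. In the integer classes, the index of a symmetric Lagrangian in [GT] is $\operatorname{Ind}\Lambda=\dim(\Lambda\cap\ker(S-1))$. In D and DIII it labels the two connected components of the set of symmetric Lagrangians, and we write it additively in $\mathbb Z_2$.

Without a gap, $\ell^\pm$ need not be Lagrangian. We therefore replace the index by two *index sets*:
$$I^+(H)=\{\operatorname{Ind}\Lambda:\Lambda\supset\ell^+\},\qquad I^-(H)=\{N/\kappa-\operatorname{Ind}\Lambda:\Lambda\supset\ell^-\}.$$
Here $\Lambda$ runs over symmetric Lagrangians.

Let $H^L,H^R$ have the same form $\omega$, as they do at a hard junction in [GT]. Let $\mathcal G$ be the identity component of the group of matrices that preserve $\omega$ and commute with the symmetries. For $M\in\mathcal G$, the junction $H_M$ acts as $\mathcal L^L$ on $\mathbb R_-$ and as $\mathcal L^R$ on $\mathbb R_+$, with $\operatorname{Tr}\psi(0^+)=M\operatorname{Tr}\psi(0^-)$. Hence
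$$\ker H_M\cong\ell^{R,+}\cap M\ell^{L,-}.\tag{2}$$
The hard junction of [GT] is $M=1$.

For Schrödinger and Dirac operators, changing the potential symmetrically on a bounded interval gives a kernel of the form (2), with $M$ a product of transfer matrices. For Dirac operators every $M\in\mathcal G$ arises this way, because constant potentials generate all one-parameter subgroups of $\mathcal G$.

Our substitute for the gap is the Simon–Wolff condition [SW] at energy zero:

> **(SW)** Every compactly supported $f\in L^2$ lies in $\operatorname{Ran}H$. Equivalently, its spectral measure satisfies $\int\lambda^{-2}d\mu_f<\infty$.

**Theorem 1.**

(a) With no assumption on the spectra of $H^L$ and $H^R$,
$$\min_{M\in\mathcal G}\dim\ker H_M=\kappa\,\operatorname{dist}\big(I^-(H^L),I^+(H^R)\big).$$
The minimum is attained on an open dense subset of $\mathcal G$.

(b) If $H$ satisfies (SW), then $\ell^\pm$ are Lagrangian and $I^\pm(H)=\{\operatorname{Ind}H\}$, where $\operatorname{Ind}H:=\operatorname{Ind}\ell^+$. If both leads satisfy (SW), then for every $M\in\mathcal G$,
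$$\operatorname{si}\ker H_M=\kappa\,(\operatorname{Ind}H^R-\operatorname{Ind}H^L).$$

Gapped operators satisfy (SW), so (b) contains the junction theorem of [GT].

**Corollary 2.** Suppose the coefficients are stationary and ergodic under integer translations, $a_k$ and $a_p^{-1}$ are uniformly bounded, and $\omega$ is nonrandom. Then almost surely:

* (SW) holds if and only if no zero-energy Lyapunov exponent vanishes.
* In D and DIII, $I^\pm(H)=\mathbb Z_2$ if an exponent vanishes. Such a lead forces no zero mode.
* In the integer classes, let $\gamma_1,\dots,\gamma_N$ be the exponents on $\ker(S-1)$. Then $I^\pm(H)$ is the set of integers (even integers in CII) in $[\#\{\gamma_j<0\},\#\{\gamma_j\le0\}]$.

For example, two critical AIII leads whose exponents have signs $(-,-,0)$ and $(0,+,+)$ force exactly one zero mode.

### 1.4 Lattice operators of arbitrary range

Let $\mathcal H$ be a separable Hilbert space and $P$ an orthogonal projection commuting with the symmetries. Assume that $\mathcal H_+=\operatorname{Ran}P$ and $\mathcal H_-=\operatorname{Ran}P^\perp$ are infinite-dimensional. Hamiltonians are now bounded, and $H_\pm$ denotes the compression of $H$ to $\mathcal H_\pm$.

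**Definition.** A Hamiltonian $H$ is an *insulator* if it is injective and $[H,P]=HK_H$ with $K_H$ compact. A Hamiltonian $H^\sharp$ is a *junction* of two insulators $H^L,H^R$ if
$$P(H^\sharp-H^R)=H^RK_R,\qquad P^\perp(H^\sharp-H^L)=H^LK_L,$$
with $K_L,K_R$ compact.

The decoupled operator $H^L_-\oplus H^R_+$ is a junction, since $PHP^\perp=-[H,P]P^\perp$ and $P^\perp HP=[H,P]P$.

We give the set of insulators the metric $\|H-H'\|+\|K_H-K_{H'}\|$. The invertible insulators are the gapped Hamiltonians with $[H,P]$ compact, as in [CS1]. On them this metric induces the norm topology.

**Theorem 3.**

(a) If $H$ is an insulator, then $[\operatorname{sgn}H,P]$ is compact, and the bulk index $\nu(H):=\operatorname{si}\ker(\operatorname{sgn}H)_+$ equals $\operatorname{si}\ker H_+$.

(b) Every junction has a finite-dimensional kernel, and
$$\operatorname{si}\ker H^\sharp=\nu(H^R)-\nu(H^L).$$
An arbitrarily small finite-rank perturbation gives a junction with exactly $|\nu(H^R)-\nu(H^L)|$ zero modes.

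(c) The index $\nu$ is locally constant. Two insulators are joined by a path of insulators if and only if their indices agree. This happens if and only if some junction between them has no zero mode.

Here $\nu$ is the usual Fredholm index, or mod 2 index, of the Fermi projection. The operators $H$ and $H^\sharp$ themselves need not be Fredholm.

Now take $\mathcal H=\ell^2(\mathbb Z,\mathbb C^m)$, with on-site symmetries and $P=1_{x\ge0}$. Let $\delta_x:\mathbb C^m\to\mathcal H$ be the inclusion at $x$. Put $\mu_x(\cdot)=\operatorname{tr}\delta_x^*1_{(\cdot)}(H)\delta_x$ and $\langle x\rangle=1+|x|$.

Call $H$ *short-range* if $\|H(x,y)\|\le c_k\langle x-y\rangle^{-k}$ for all $k$. Call it *tame* if, in addition, $\int\lambda^{-2}d\mu_x$ is finite and polynomially bounded in $x$.

A tame $H$ has dense range, so it is injective. If $\|\delta_x^*X\|$ decays faster than every power, then $X=HK$ with $K=\sum_xH^{-1}\delta_x\delta_x^*X$ compact. Thus tame Hamiltonians are insulators. Moreover, adding to $H^L_-\oplus H^R_+$ any Hamiltonian whose entries decay rapidly in $|x|+|y|$ gives a junction. For finite-range operators and finitely supported couplings, finiteness of each $\int\lambda^{-2}d\mu_x$ suffices.

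**Theorem 4.** Let $H$ be an ergodic short-range operator with nonrandom constants $c_k$. Suppose that
$$\mathbb E\Big(\int|\lambda|^{-1}d\mu_0\Big)^s<\infty\quad\text{for some }s>0.\tag{3}$$
Then $H$ is almost surely tame, so Theorem 3 applies.

A pseudogap $\mathbb E\mu_0([-\varepsilon,\varepsilon])=O(\varepsilon^\gamma)$ with $\gamma>1$ gives (3) with $s=1$.

A mobility gap in the fractional-moment sense [AM] also gives (3). Indeed, suppose $\sup_{\eta>0}\sum_x\mathbb E\|(H-i\eta)^{-1}(x,0)\|^r<\infty$ with $0<r<1$. Subadditivity of $t\mapsto t^{r/2}$ and monotone convergence give $\mathbb E(\int\lambda^{-2}d\mu_0)^{r/2}<\infty$, which implies (3).

**Proposition 5.** The following hold in classes AIII, BDI and D.

(a) There is a finite-range injective Hamiltonian $H$ with $\int|\lambda|^{-r}d\mu_x<\infty$ for all $0<r<2$ and all $x$, with $[\operatorname{sgn}H,P]$ compact and $\nu(H)=1$, whose decoupled junction with a gapped chain of index $0$ has no zero mode.

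(b) Theorem 4 fails if $|\lambda|^{-1}$ is replaced by $|\lambda|^{-r}$ with $0<r<1$. It also fails for pseudogaps of order $\gamma=1$.

So the optimal exponent is $2$ in general and $1$ for ergodic chains.

### 1.5 The space of Dirac operators

Fix any of the ten symmetry classes. Let $H_V=-J\partial_t+V$, where $J^*=J^{-1}=-J$, and $J$ commutes with $T$ and anticommutes with $C,S$. Let $\mathcal D$ be the set of bounded potentials for which $H_V$ is a Hamiltonian satisfying (SW).

Give $\mathcal D$ the topology of local convergence of the potential and of the Green function. This is the weakest topology making continuous both $V\in L^1_{\rm loc}$ and $\langle f,H_V^{-1}g\rangle$, for all compactly supported $f,g\in L^2$.

**Theorem 6.** The map $V\mapsto\ell^+$ is a homotopy equivalence from $\mathcal D$ to the space of symmetric Lagrangians, which is the Cartan space identified in [GT].

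## 2. A finite-dimensional lemma

The following is standard; compare [C+].

**Lemma 7.** Let $Z$ be a finite-dimensional symmetric space. Every Hamiltonian $h$ on $Z$ satisfies $\operatorname{si}\ker h=\operatorname{si}Z$. Some such $h$ has $\dim\ker h=|\operatorname{si}Z|$.

*Proof.* The positive and negative spectral subspaces of $h$ are exchanged by $S$ or $C$. Their sum therefore has even dimension, and $S$ is traceless on it. In DIII each of them is $T$-invariant, hence of even dimension. This proves the first claim.

For the second claim we choose $h$ class by class.

* In the integer classes, take $h$ off-diagonal with respect to $S$, given by a complex, real or quaternionic matrix of maximal rank.
* In D, take $i$ times a real antisymmetric matrix of maximal rank.
* In DIII, let $(e_j)$ be an orthonormal basis of $\ker(S-1)$. In the basis $(e_j),(Ce_j)$, take $h=\begin{pmatrix}0&-A\\A&0\end{pmatrix}$ with $A$ real antisymmetric of maximal rank. ∎

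## 3. Proofs for differential operators

The first half of the next proof is the argument that [GT] use in the gapped case.

**Lemma 8.** (SW) holds if and only if $\mathcal V=\ell^+\oplus\ell^-$.

*Proof.* Assume (SW). Then $H$ has dense range, so it is injective and $\ell^+\cap\ell^-=0$. Given $v\in\mathcal V$, choose $\phi\in C_c^\infty$ with trace $v$, and solve $H\psi^\pm=1_{\mathbb R_\mp}\mathcal L\phi$. Then $\operatorname{Tr}\psi^\pm\in\ell^\pm$, and $\phi=\psi^++\psi^-$ by injectivity.

Conversely, let $f$ have compact support. Let $u$ solve $\mathcal Lu=f$ and vanish far to the left. Far to the right, $u=w^++w^-$, where $w^\pm$ are homogeneous solutions with traces in $\ell^\pm$. Then $u-w^-\in L^2$ and $H(u-w^-)=f$. ∎

**Lemma 9.** Let $\Lambda,\Lambda'$ be symmetric Lagrangians, and let $\ell$ be symmetric and isotropic.

(a) $\operatorname{si}(\Lambda\cap\Lambda')=\kappa(\operatorname{Ind}\Lambda+\operatorname{Ind}\Lambda')-N$.

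(b) Some $M\in\mathcal G$ gives $\dim(\Lambda\cap M\Lambda')=|\operatorname{si}(\Lambda\cap\Lambda')|$.

(c) In the integer classes, put $\ell_\pm=\ell\cap\ker(S\mp1)$. The indices of the symmetric Lagrangians containing $\ell$ are the integers (even in CII) in $[\dim\ell_+,N-\dim\ell_-]$. In D and DIII, both indices occur unless $\ell$ is Lagrangian.

*Proof. Integer classes.* By (1), the spaces $\mathcal V_\pm=\ker(S\mp1)$ are isotropic. They therefore have dimension $N$ and are dual under $\omega$. Write $E^\circ$ for the annihilator of $E$ in this duality.

The symmetric Lagrangians are the spaces $E\oplus E^\circ$, where $E\subset\mathcal V_+$ is $T$-invariant if $T$ is present. We have
$$\Lambda\cap\Lambda'=(E\cap E')\oplus(E+E')^\circ.$$
The trace of $S$ on this space is $\dim E+\dim E'-N$, which proves (a).

Every automorphism of $\mathcal V_+$ commuting with $T$ extends by duality to a map that preserves $\omega$ and commutes with the symmetries. Hence $\mathcal G$ is the identity component of the complex, real or quaternionic general linear group of $\mathcal V_+$. It acts transitively on the subspaces $E'$ of a given dimension. We can thus arrange $E\cap ME'=0$ or $E+ME'=\mathcal V_+$, which proves (b).

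Finally, $\ell\subset E\oplus E^\circ$ means $\ell_+\subset E\subset\ell_-^\circ$, which proves (c).

*Classes D and DIII.* In D, let $\mathcal W$ be the real space $\{x:Cx=x\}$, with $b=-i\omega$. In DIII, let $\mathcal W=\ker(S-1)$, with the complex bilinear form $b(x,y)=\omega(Cx,y)$. By (1), $b$ is symmetric and nondegenerate in both cases.

The map $\ell\mapsto\ell\cap\mathcal W$ is a bijection from symmetric isotropic subspaces to $b$-isotropic subspaces. Its inverse is $E\mapsto E+iE$ in D and $E\mapsto E\oplus CE$ in DIII. Thus $b$ is split, of dimension $2d$ with $d=N/\kappa$. Restriction identifies $\mathcal G$ with the identity component of $O(\mathcal W,b)$.

We use three classical facts about split real or complex quadratic spaces; see [Ch].

* The maximal isotropic subspaces form two families, which are the connected components and the orbits of $\mathcal G$.
* Two of them, $E$ and $E'$, lie in the same family exactly when $\dim(E\cap E')\equiv d\pmod 2$.
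* Every smaller isotropic subspace is contained in members of both families.

These give (a) and (c). For (b), a hyperbolic basis adapted to $E$ gives maximal isotropic subspaces meeting $E$ in dimensions $0$ and $1$. One of them lies in the orbit of $E'$. ∎

**Proof of Theorem 1.** (a) Choose symmetric Lagrangians containing $\ell^{R,+}$ and $\ell^{L,-}$ that realize the distance between the index sets. Lemma 9(a,b) and (2) give the upper bound on the minimum.

For the lower bound in D and DIII, note that the distance is zero unless both subspaces are Lagrangian. In that case Lemma 9(a) applies, since $M$ preserves the index.

In the integer classes, let $r_\pm$ and $l_\pm$ be the dimensions of $\ell^{R,+}\cap\mathcal V_\pm$ and $\ell^{L,-}\cap\mathcal V_\pm$. Counting dimensions in each of $\mathcal V_\pm$ gives
$$\dim\ker H_M\ge\max(r_++l_+-N,0)+\max(r_-+l_--N,0).$$
The right side is the distance between $[r_+,N-r_-]$ and $[l_-,N-l_+]$. By Lemma 9(c), this is the distance between the index sets.

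The matrices $M$ that do not attain the minimum are defined by the vanishing of minors. They form a proper real-analytic subset of the connected group $\mathcal G$, so their complement is open and dense.

(b) By Lemma 8, $\ell^\pm$ are complementary isotropic subspaces, hence Lagrangian. Lemma 9(a) gives $\operatorname{Ind}\ell^+=N/\kappa-\operatorname{Ind}\ell^-$. Now apply Lemma 9(a) to $\ell^{R,+}$ and $M\ell^{L,-}$. ∎

**Proof of Corollary 2.** Let $\Phi_n$ be the transfer matrix from $0$ to $n$, and let $\theta$ be the shift on the probability space. We show that $\ell^+$ is the stable Oseledets space. The argument is a version of a lemma of Bougerol and Picard [BP].

The stable space is clearly contained in $\ell^+$. The space $\ell^+$ is measurable: it is the range of $\lim_n(1+\Gamma_n)^{-1}$, where $\Gamma_n$ is the Gram matrix of the solutions on $[0,n]$. It is invariant under the cocycle, so its dimension is almost surely constant. We may assume that this dimension is nonzero.

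Put $f_n=\log\|\Phi_n|_{\ell^+}\|$. Then $f_{n+k}\le f_n+f_k\circ\theta^n$. Since the coefficients are bounded, the Cauchy data of a solution at $n$ are bounded by a constant times its $L^2$ norm on $[n,n+1]$. Hence $f_n\to-\infty$.

For some $k_0$, the event $\{f_k\le-1\text{ for all }k\ge k_0\}$ therefore has positive probability. Let $n_1<n_2<\cdots$ be every $k_0$-th visit to this event. Then $f_{n_{j+1}}\le f_{n_j}-1$, and $n_j=O(j)$ by Birkhoff's theorem. So every nonzero vector in $\ell^+$ has a negative exponent.

In the same way, $\ell^-$ is the unstable space. The transfer matrices preserve $\omega$, so the Lyapunov spectrum is symmetric about zero. In the integer classes, the exponents on $\mathcal V_-$ are the $-\gamma_j$ by duality. The assertions now follow from Lemmas 8 and 9(c). ∎

## 4. Proof of Theorem 3

### 4.1 Stability without a Fredholm property

The idea is to treat a Hamiltonian as a Fredholm map into a dense subspace with a stronger norm. The use of two norms goes back to the theory of symmetrizable operators [La].

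A *factorization* of a Hamiltonian $A$ on a space $\mathcal X$ is an identity $A=DF$, where:

* $\mathcal Y$ is a Hilbert space carrying the symmetries;
* $F:\mathcal X\to\mathcal Y$ is Fredholm;
* $D:\mathcal Y\to\mathcal X$ is bounded and injective, has dense range, commutes with $T$, and anticommutes with $C,S$.

Injectivity of $D$ implies that $F$ commutes with the symmetries and that $\ker A=\ker F$.

**Lemma 10.** Every factorization has $\operatorname{ind}F\le0$. Suppose that $\operatorname{ind}F=0$, and that $A_n=D_nF_n$ are factorizations through $\mathcal Y$ with $D_n\to D$ and $F_n\to F$ in norm. Then $\operatorname{si}\ker A_n=\operatorname{si}\ker A$ for large $n$.

*Proof.* Let $Z=\ker A$, with orthogonal projection $\Pi$, and let $Y=(\operatorname{Ran}F)^\perp$. The map $\Pi D$ is onto $Z$ because $D$ has dense range. It vanishes on $\operatorname{Ran}F$ because $\Pi A=0$. Hence
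$$\Pi D:Y\to Z\tag{4}$$
is onto. This gives $\operatorname{ind}F\le0$. If the index is zero, then (4) is bijective.

Let $Z_n=F_n^{-1}(Y)$, with orthogonal projection $\Pi_n$. This symmetric subspace is the kernel of $R_n=(1-\Pi_Y)F_n:\mathcal X\to\operatorname{Ran}F$, where $\Pi_Y$ projects onto $Y$. The maps $R_n$ converge to a surjection. So for large $n$ we have $\Pi_n=1-R_n^*(R_nR_n^*)^{-1}R_n$, and $\Pi_n\to\Pi$.

It follows that, for large $n$, $\operatorname{si}Z_n=\operatorname{si}Z$ and $\Pi_nD_n$ is injective on $Y$.

Consider the Hamiltonian $h_n=\Pi_nD_nF_n|_{Z_n}$ on $Z_n$. Since $F_nZ_n\subset Y$, its kernel is $\ker F_n=\ker A_n$. Lemma 7 gives $\operatorname{si}\ker A_n=\operatorname{si}Z_n=\operatorname{si}Z$. ∎

### 4.2 Cutting and gluing

Let $H$ be an insulator. Put $K=K_H$ and $P'=P-K$, so that $HP'=PH$. Injectivity of $H$ shows that $P'$ is an idempotent commuting with the symmetries.

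Put $\mathcal Y_+=\operatorname{Ran}P'$ and $\mathcal Y_-=\ker P'$. Then $H_\pm=D_\pm F_\pm$, where
$$D_\pm=H|_{\mathcal Y_\pm}:\mathcal Y_\pm\to\mathcal H_\pm,\qquad F_+=P'|_{\mathcal H_+},\qquad F_-=(1-P')|_{\mathcal H_-}.$$
The maps $D_\pm$ are injective, with dense ranges $P\operatorname{Ran}H$ and $P^\perp\operatorname{Ran}H$.

Under the isomorphism $\mathcal Y_-\oplus\mathcal Y_+\cong\mathcal H$, the operator $F_-\oplus F_+$ becomes $1-K(2P-1)$. So $F_\pm$ are Fredholm and their indices add up to zero. Both indices are at most zero by Lemma 10. Therefore **both indices vanish**.

Put $e(H)=\operatorname{si}\ker H_+$. Apply Lemma 10 along the path
$$(1-t)H+t(H_-\oplus H_+)=H\big(1-tK(2P-1)\big),\qquad 0\le t\le1.$$
Since $\ker H=0$, we obtain $\operatorname{si}\ker H_-=-e(H)$.

Now let $H^\sharp$ be a junction, and put $V=H^\sharp-H^L_-\oplus H^R_+$. Then $PV=H^R\widetilde K$ with $\widetilde K$ compact. Multiplying by $P$ gives $PV=D^R_+P'^R\widetilde K$. The same argument applies on the left.

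With $D=D^L_-\oplus D^R_+$ and $F=F^L_-\oplus F^R_+$, we thus have
$$H^L_-\oplus H^R_++tV=D(F+tK^\sharp)$$
for a compact $K^\sharp$. These factorizations have index zero. Hence $\ker H^\sharp$ is finite-dimensional, and Lemma 10 gives
$$\operatorname{si}\ker H^\sharp=e(H^R)-e(H^L).\tag{5}$$

### 4.3 The index $e$ is locally constant

Let $H_n\to H$ in the metric on insulators, so that $P_n'\to P'$. The operators $W_n=P_n'P'+(1-P_n')(1-P')$ tend to $1$, commute with the symmetries, and satisfy $W_nP'=P_n'W_n$. For large $n$,
$$(H_n)_+=\big(H_nW_n|_{\mathcal Y_+}\big)\big(P'W_n^{-1}|_{\mathcal H_+}\big)$$
is a factorization through $\mathcal Y_+$. Its factors converge to $D_+$ and $F_+$. Lemma 10 gives $e(H_n)=e(H)$ for large $n$.

### 4.4 Identification with the bulk index

Put $Q=\operatorname{sgn}H$, $E_\pm=(1\pm Q)/2$, $a=|H|$ and $X=E_+PE_-$. Then $[Q,P]=2(X-X^*)$. Since $[H,P]=HK=-K^*H$, we have
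$$aX+Xa=E_+[H,P]E_-=aK_1=K_2a,\tag{6}$$
where $K_1=E_+KE_-$ and $K_2=E_+K^*E_-$ are compact.

Let $f(t)=e^{-ta}Xe^{-ta}$. By (6), $f''(t)=ae^{-ta}(K_1+K_2)ae^{-ta}$. Because $a$ is injective, $f(t)$ and $tf'(t)$ tend strongly to zero as $t\to\infty$. Integration by parts gives $X=\Psi(K_1+K_2)$, where
$$\Psi(Y)=\int_0^\infty t\,ae^{-ta}\,Y\,ae^{-ta}\,dt$$
is a weak integral.

We have $\int_0^\infty t\|ae^{-ta}\phi\|^2dt=\|\phi\|^2/4$. By Cauchy–Schwarz, $\|\Psi(Y)\|\le\|Y\|/4$, and the integral converges in norm when $Y$ has rank one. Hence $\Psi$ preserves compactness, and $[Q,P]$ is compact.

For $0<t\le1$, the Hamiltonian $H_t=(1-t)H+tQ$ is an invertible insulator, with
$$K_{H_t}=(1-\vartheta_t)K+\vartheta_tQ[Q,P],\qquad\vartheta_t=t\big((1-t)a+t\big)^{-1}.$$
As $t\to0$, the contractions $\vartheta_t$ tend strongly to zero. Since $K$ and $[Q,P]$ are compact, $K_{H_t}\to K$ in norm.

Thus $(H_t)_{0\le t\le1}$ is a continuous path of insulators. By §4.3, $e(H)=e(Q)=\nu(H)$. This proves (a). With (5), it also proves the identity in (b).

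### 4.5 The bound is attained

Let $Z=\ker H^\sharp$, with projection $\Pi$. Using the bijection (4) for $H^\sharp$, put $j=D(\Pi D|_Y)^{-1}:Z\to\operatorname{Ran}D$. It commutes with the symmetries and satisfies $\Pi j=1$.

Choose $h$ on $Z$ as in Lemma 7. Then $H^\sharp+t\,jhj^*$ is a junction for every real $t$, because the perturbation has finite rank and its range lies in $\operatorname{Ran}D$.

Suppose $t\ne0$ and $(H^\sharp+t\,jhj^*)\psi=0$. Applying $\Pi$ gives $hj^*\psi=0$, so $H^\sharp\psi=0$. As $j^*$ is the identity on $Z$, the new kernel is exactly $\ker h$. This completes (b).

### 4.6 Completeness

It remains to connect two insulators with the same index $\nu$. By §4.4, each is connected to its sign. The rest is the gapped classification [CS1, C+], for which we give a short proof in our conventions.

Let $Q$ be an insulator with $Q^2=1$, and put $\Theta=2P-1$. The operator $A=(Q+\Theta Q\Theta)/2$ commutes with $P$ and differs from $Q$ by a compact operator. Its kernel is $Z_+\oplus QZ_+$, where $Z_+=\{\psi\in\mathcal H_+:Q\psi\in\mathcal H_-\}$. This kernel reduces both $P$ and $Q$.

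On its orthogonal complement, $(1-t)Q+t\Theta Q\Theta$ is invertible for $0\le t\le1/2$. So there we can deform $Q$ to $A$, and then linearly to $\operatorname{sgn}A$.

On $Z_+$, choose $h=\operatorname{sgn}h$ with minimal kernel $Z_0$, and extend $h$ by zero. On $\operatorname{Ran}h\oplus Q\operatorname{Ran}h$, the Hamiltonian $q=h-QhQ$ has square $1$, commutes with $P$, and anticommutes with $Q$. There we deform $Q$ to $q$ along $Q\cos t+q\sin t$.

We reach an insulator $Q_1$ with $Q_1^2=1$, together with a decomposition into symmetric subspaces
$$\mathcal H_+=Z_0\oplus\mathcal H_+',\qquad\mathcal H_-=Q_1Z_0\oplus\mathcal H_-'.$$
Here $\operatorname{si}Z_0=\nu$, $\dim Z_0=|\nu|$, and $\mathcal H'_\pm$ reduce $Q_1$.

Any two such normal forms with the same $\nu$ are conjugate by a unitary that commutes with $P$ and the symmetries. To see this, we match the pieces.

* The space $Z_0$ is determined by $\nu$. In the integer classes $S$ is scalar on it. In D its dimension is at most one. In DIII it is zero or has a basis $e,Ce$ with $Se=e$. The identification extends to $Q_1Z_0$ through $Q_1$.
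* On $\mathcal H'_\pm$, identify the infinite-dimensional spaces $\ker(Q_1-1)$, respecting $T$ if it is present. Extend to $\ker(Q_1+1)$ using $S$, or using $C$ in class D.

The group of unitaries commuting with $P$ and the symmetries is a finite product of unitary groups of real, complex or quaternionic Hilbert spaces. These spaces are infinite-dimensional; when $S$ is present, this holds because $Q_1$ exchanges its two eigenspaces in $\mathcal H'_\pm$. Each such group is norm-contractible by Kuiper's theorem [Ku]. So the two normal forms are connected.

Together with §4.3 and (b), this proves (c). ∎

## 5. The ergodic criterion and sharpness

### Proof of Theorem 4

We first show that the Green function tends to zero in a weak sense. We then improve this to rapid decay by iterating a geometric resolvent identity, as in multiscale analysis. No independence is needed. Constants may depend on the realization.

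**Step 1: the Green function.** Put $\rho_x=(\int|\lambda|^{-1}d\mu_x)^{1/2}$, so $\rho_x\ge\|H\|^{-1/2}$. By (3) and Borel–Cantelli, $\rho_x$ is almost surely finite and polynomially bounded. In particular, $H$ is injective. Define
$$e_x=|H|^{-1/2}\delta_x,\qquad G(x,z)=e_x^*(\operatorname{sgn}H)e_z.$$
Then $\|G(x,z)\|\le\rho_x\rho_z$. The entries
$$(H-i\eta)^{-1}(x,z)=e_x^*|H|(H-i\eta)^{-1}e_z$$
obey the same bound and converge to $G(x,z)$ as $\eta\to0$.

The bounded family $e_x/\rho_x$ tends weakly to zero as $|x|\to\infty$. Indeed, $e_x^*|H|^{1/2}\phi=\phi(x)\to0$, and $|H|^{1/2}$ has dense range. Hence, for each fixed $u$,
$$\rho_x^{-1}\|G(x,u)\|\to0\quad\text{as }|x|\to\infty.\tag{7}$$

**Step 2: a resolvent identity.** Let $P_y=1_{x\ge y}$ and $B_y=[H,P_y]$. The entry $B_y(u,v)$ vanishes unless $u$ and $v$ lie on opposite sides of the cut. In that case it equals $\pm H(u,v)$, and $|u-v|=|u-y|+|v-y|$. In particular,
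$$\sum_{u,v}\rho_u\|B_y(u,v)\|\rho_v<\infty.$$

For $R=(H-i\eta)^{-1}$ we have $[P_y,R]=RB_yR$. Dominated convergence gives
$$G(x,z)=\sum_{u,v}G(x,u)B_y(u,v)G(v,z),\qquad z<y\le x.\tag{8}$$

**Step 3: good cuts.** Put
$$\varepsilon_L(y)=\sup_{x\ge y+L}\ \rho_x^{-1}\sum_{u,v}\|G(x,u)\|\,\|B_y(u,v)\|\,\rho_v.$$
This is stationary in $y$. By (7) and dominated convergence, it tends to zero almost surely as $L\to\infty$.

Fix $L$ with $\mathbb P(\varepsilon_L(0)\le1/2)>0$, and call $y$ *good* if $\varepsilon_L(y)\le1/2$. By Birkhoff's theorem, $[n,2n]$ contains at least $cn$ good sites for all large $n$. Among them we can select $y_1<\dots<y_q$ with spacing at least $L+\sqrt n$ and with $q\ge c'\sqrt n$.

**Step 4: iteration.** Fix $z<n$ and put
$$\beta(t)=\sup_{x\ge t}\frac{\|G(x,z)\|}{\rho_x\rho_z}.$$
This function is nonincreasing and at most $1$. For a good $y\in[n,2n]$, split the sum (8) at $v=y-\sqrt n$. This gives
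$$\beta(y+L)\le\tfrac12\beta(y-\sqrt n)+r_n,\qquad r_n=\max_{y\in[n,2n]}\sum_{u}\sum_{v<y-\sqrt n}\rho_u\|B_y(u,v)\|\rho_v.$$

Every nonzero term in $r_n$ has $|u-v|>\sqrt n$. In such a term, $\rho_u\rho_v$ is bounded by a fixed polynomial in $n$ and $|u-v|$. As $H$ is short-range, $r_n=O(n^{-k})$ for all $k$.

Iterating along $y_1,\dots,y_q$ gives
$$\beta(3n)\le2^{-q}+2r_n=O(n^{-k})\quad\text{for all }k,$$
uniformly in $z<n$.

Take $n=\lfloor x/3\rfloor$ for $x>0$, and argue in the same way on the left. We obtain
$$\|G(x,z)\|\le c_k'\langle x\rangle^{-k}\quad\text{whenever }|x|\ge3\langle z\rangle.$$
For the remaining $x$, use $\|G(x,z)\|\le\rho_x\rho_z$. Thus $G(\cdot,z)\in\ell^2$, with norm polynomially bounded in $z$.

Finally, let $\eta\to0$ entrywise in $(H-i\eta)R\delta_z=\delta_z$. Dominated convergence gives $HG(\cdot,z)=\delta_z$. So $H$ is tame. ∎

### Proof of Proposition 5

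Both examples have the form $H=\begin{pmatrix}0&B^*\\B&0\end{pmatrix}$ with $B$ real. Take $S=\operatorname{diag}(1,-1)$, let $T$ be complex conjugation, and put $C=TS$. Then $H$ is in class BDI. Forgetting symmetries puts it in AIII or D.

(a) Put $w_n=(1+n)^{-1/2}$ for $n\ge0$ and $w_n=(1+|n|)^{1/2}$ for $n\le0$. Define
$$(Bu)_n=u_{n+1}-\alpha_nu_n,\qquad\alpha_n=w_{n+1}/w_n\in(0,1).$$
The solutions of $Bu=0$ and $B^*v=0$ are the multiples of $w_n$ and $1/w_{n+1}$. Neither is square-summable at $+\infty$. So $H$ and $H_+$ are injective. The decoupled junction with the chain $B=1$ on the left therefore has no zero mode.

*Spectral measures.* Fix $x$ and a large integer $L$. Put $\chi(k)=1-k/L$ for $0\le k\le L$, and $\chi(k)=0$ otherwise. Let
$$u_n=\frac{w_n}{w_{x+1}}\chi(n-x-1),\qquad v_n=\frac{w_x}{w_{n+1}}\chi(x-1-n).$$
Direct computation gives
$$\|u\|^2+\|v\|^2=O(\log L),\qquad\|Bu-\delta_x\|^2+\|B^*v-\delta_x\|^2=O(L^{-2}\log L).$$
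Apply $1_{[-\varepsilon,\varepsilon]}(H)$ with $L\approx1/\varepsilon$. This yields $\mu_x([-\varepsilon,\varepsilon])=O(\varepsilon^2\log(1/\varepsilon))$. Hence $\int|\lambda|^{-r}d\mu_x<\infty$ for $0<r<2$.

*Compactness.* The first identity in (6) gives
$$X=\int_0^\infty e^{-t|H|}E_+[H,P]E_-e^{-t|H|}\,dt.$$
The commutator $[H,P]$ has finitely many nonzero entries, and $\int|\lambda|^{-1}d\mu_x<\infty$. By Cauchy–Schwarz, the integral converges in trace norm. So $[\operatorname{sgn}H,P]$ is compact.

*The index.* Let $(\tau u)_n=u_{n+1}$. Then $B=\tau B_0$, where $B_0=1-\tau^*\alpha$ satisfies $\operatorname{Re}B_0\ge0$. Write $B_0=U|B_0|$ with $U$ unitary. We claim that $-1\notin\sigma(U)$.

Otherwise, let $E\ne0$ be the spectral projection of $U$ for $|z+1|<1/2$, and put $A=E|B_0|E\neq0$. For unit vectors $\phi\in\operatorname{Ran}E$,
$$0\le\operatorname{Re}\langle\phi,B_0\phi\rangle=\operatorname{Re}\langle\phi,UA\phi\rangle\le-\langle\phi,A\phi\rangle+\|A\|/2.$$
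This gives $\|A\|\le\|A\|/2$, a contradiction.

So $(1-t)U+t$ is a path of invertible operators that commute with $P$ modulo compact operators. The compression of $\tau U$ to the right half-line therefore has the same index as that of $\tau$, namely $1$. Hence $\nu(H)=1$.

(b) Take the critical chain $B=1+\tau$, with symbol $1+e^{ik}$. Then $\mu_0([-\varepsilon,\varepsilon])\asymp\varepsilon$. So $\int|\lambda|^{-r}d\mu_0<\infty$ for $0<r<1$, but $H$ is not tame. It is not an insulator either: the symbol of $\operatorname{sgn}H$ has a jump, so $[\operatorname{sgn}H,P]$ is not compact. ∎

## 6. Proof of Theorem 6

Here $\omega=\langle\cdot,J\cdot\rangle$, and the zero-energy equation is $\psi'=-JV\psi$. Its fundamental matrix $\Phi$ depends continuously on $V\in L^1_{\rm loc}$, locally uniformly in the position.

Let $\pi$ be the projection onto $\ell^+$ along $\ell^-$, which exists by Lemma 8. On compactly supported functions, $H_V^{-1}$ has the kernel
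$$\Phi(x)\,(\pi-1_{x<y})\,\Phi(y)^{-1}J.$$
Testing on constant vectors on $[\varepsilon,2\varepsilon]$ and $[0,\varepsilon]$ gives $(\int_\varepsilon^{2\varepsilon}\Phi)\,\pi\,(\int_0^\varepsilon\Phi^{-1})J$. For small $\varepsilon$, both integrals are invertible near a given $V$. So the topology of $\mathcal D$ is that of the triple $(V,\ell^+,\ell^-)$, with $V\in L^1_{\rm loc}$.

For a symmetric Lagrangian $\Lambda$, let $R_\Lambda$ be the reflection equal to $1$ on $\Lambda$ and $-1$ on $\Lambda^\perp=J\Lambda$. It anticommutes with $J$ and commutes with the symmetries. So $V_\Lambda=-JR_\Lambda$ is a constant potential in the given class. Its equation is $\psi'=-R_\Lambda\psi$, so it has $\ell^+=\Lambda$ and $\ell^-=\Lambda^\perp$. We retract $\mathcal D$ onto these potentials in two stages.

First, for $r\in[0,\infty)$ put
$$V^r(x)=\begin{cases}V_{\Phi(r)\ell^+}&x>r,\\V(x)&|x|\le r,\\-V_{\Phi(-r)\ell^-}&x<-r,\end{cases}$$
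and put $V^\infty=V$. Each $V^r$ has the same spaces $\ell^\pm$ as $V$, so it lies in $\mathcal D$ by Lemma 8. By the description of the topology, $(r,V)\mapsto V^r$ is continuous on $[0,\infty]\times\mathcal D$. The potential $V^0$ depends only on the transversal pair $(\ell^+,\ell^-)$.

Second, write $\ell^-$ as the graph of a map $A:(\ell^+)^\perp\to\ell^+$. The conditions for this graph to be symmetric and Lagrangian are real-linear in $A$. Replace $A$ by $tA$ and let $t$ decrease from $1$ to $0$. This deforms $V^0$ within $\mathcal D$ to the constant potential $V_{\ell^+}$.

Both stages fix every $V_\Lambda$ and preserve $\ell^+$. Hence $\Lambda\mapsto V_\Lambda$ is a homotopy inverse of $V\mapsto\ell^+$. ∎
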